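\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{On the crystallographic structure of perfect colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A coloring of $\Z^d$ is perfect with respect to a finite neighborhood $D$ if the color of a cell determines how many neighbors of each color it has.
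Such colorings need not be periodic, and the known results force periodicity only under assumptions on $D$ and on the matrix of the coloring.
We prove a structure theorem for every dimension, every generating neighborhood and every matrix: each perfect coloring is obtained from a crystallographic coloring by splitting every color into at most $C$ colors, where $C$ depends only on $|D|$.
The matrix alone determines which colors belong together.
It follows that a perfect coloring is the orbit coloring of a crystallographic group as soon as the color of a single cell does not recur nearby.
Under a spectral condition that extends the two-dimensional one of Herva and Kari, we obtain strong periodicity in all dimensions, with a period lattice whose index is linear in the number of colors.
In the plane, every perfect coloring with sufficiently many colors is an orbit coloring or has a short period, and for a fixed neighborhood the existence of a perfect coloring with a given matrix is decidable in polynomial time.
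\end{abstract}

\section{Introduction}

Let $D\subseteq\Z^d$ be finite.
A coloring $c$ of $\Z^d$ with $k$ colors is called $D$-perfect if there is a $k\times k$ matrix $\B=(b_{ij})$ such that, whenever a cell $u$ has color $j$, exactly $b_{ij}$ cells of $u+D$ have color $i$.
In graph theory these are known as equitable partitions \cite{godsil}.
The basic examples come from symmetry: the orbits of a crystallographic group that respects the neighborhoods form a perfect coloring.
There are also perfect colorings without any period.
It is therefore natural to ask how far a perfect coloring can be from a crystal.

Most of what is known concerns the plane.
Puzynina showed that a perfect coloring of the square grid becomes two-periodic after shifting some of its diagonals \cite{puz04}, and that in the triangular and the hexagonal grid every realizable matrix has a two-periodic realization \cite{puz11}.
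Krotov listed the perfect colorings of the square grid with at most nine colors \cite{krotov9}.
He also proved that every covering of a finite simple graph by the square grid is an orbit coloring or has a diagonal on which two colors alternate \cite{krotov}.
Conditions under which all perfect colorings are two-periodic were found by Axenovich \cite{axenovich} and Puzynina \cite{puz09}, and unified by Herva and Kari \cite{hk}.
Their condition requires, in essence, that $\sum_{s\in D}X^{-s}-\lambda$ has no line polynomial factors for any eigenvalue $\lambda$ of $\B$, and they asked for an analogous result in arbitrary dimension.
For $d\geq3$, Kari gave a criterion for strong periodicity of configurations with annihilators \cite{kari}, and Baburin enumerated orbit colorings with few colors \cite{baburin}.
Benjamini and Ellis proved that a finite connected graph that looks like the rectangular grid $\Z^d$ around every vertex is a quotient of the grid by a crystallographic group \cite{be}.

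In this paper we show that a perfect coloring is never more than a bounded amount away from a crystal.
For any matrix $\B$, the colors can be merged in groups of size at most $C$ so that every perfect coloring with matrix $\B$ becomes a crystallographic, and in particular strongly periodic, perfect coloring (Theorem \ref{main}).
The constant $C$ is explicit and depends only on $|D|$, not on the number of colors or on the dimension.
Apart from the normalization that $D$ generates $\Z^d$, there are no hypotheses.

Three results on forced periodicity follow.
First, if the color of one cell does not recur within a distance depending only on $D$, then the whole coloring is an orbit coloring (Theorem \ref{isolated}).
In contrast with \cite{be}, the assumption is made at a single place.
Second, under a $d$-dimensional form of the condition of Herva and Kari, every perfect coloring is strongly periodic and its period lattice has index $O(k)$, which is the optimal order (Theorem \ref{linear}).
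Third, for any neighborhood in the plane, all perfect colorings with sufficiently many colors are periodic, whatever their eigenvalues are (Theorem \ref{plane}).

The proof starts from dilation modulo primes, a device used by Tijdeman for tilings \cite{tijdeman}, by Kari and Szabados for annihilators \cite{ks}, and in \cite{hk} for perfect colorings.
We combine it with the familiar fact that the functions constant on the color classes form an algebra; see \cite{mr} for this point of view in Riemannian geometry.
The new step is to study the functions of low frequency in this algebra.
They turn out to have exact affine symmetries, and there are enough of them to tell the colors apart up to a bounded ambiguity.

\subsection*{The structure of the paper}

Section \ref{prelim} contains the definitions and the facts from harmonic analysis that we use, and Section \ref{algebra} the algebraic tools.
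Section \ref{universal} treats one special neighborhood to which all others can be lifted.
The structure theorem is proved in Section \ref{structure}, and its three consequences in Sections \ref{sec-isolated}, \ref{sec-linear} and \ref{sec-plane}.
Polynomial time algorithms are given in Section \ref{algorithms}.

\section{Preliminaries}\label{prelim}

\subsection*{Configurations and periodicity}

A \emph{configuration}, or a \emph{coloring}, is a map $c$ from $\Z^d$ to a finite set of colors.
A \emph{class} of $c$ is the set of all cells of one color.
The vectors $t$ with $c(u+t)=c(u)$ for all $u$ are the \emph{periods} of $c$, and they form its \emph{period lattice}.
We call $c$ \emph{periodic} if it has a non-zero period, and \emph{strongly periodic} if its period lattice has finite index in $\Z^d$.
The \emph{frequency} of a set of cells is the limit of its proportion in the cubes $\{-m,\ldots,m\}^d$.
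Lengths $|u|$ and distances are Euclidean.

Laurent polynomials in $X=(x_1,\ldots,x_d)$ act on functions on $\Z^d$ by $(X^vg)(u)=g(u-v)$.
For $d=2$, a \emph{line polynomial} is one that has at least two terms and whose exponents lie on a line.

\subsection*{Perfect colorings}

Throughout, $D=\{s_1,\ldots,s_n\}$ has $n$ elements and generates the group $\Z^d$.
(Otherwise the cosets of the subgroup generated by $D$ can be treated separately.)
A \emph{$(D,\B)$-coloring} is a $D$-perfect coloring $c\colon\Z^d\to\{1,\ldots,k\}$ with matrix $\B$ in which all $k$ colors occur.
Every column of $\B$ then has sum $n$.

Let $f_D(X)=\sum_iX^{-s_i}$, and let $\mathbf c$ be obtained from $c$ by replacing each color $j$ with the $j$th unit column vector of $\Z^k$.
As observed in \cite{hk}, the defining condition of a perfect coloring is the equation
\[
f_D(X)\,\mathbf c=\B\,\mathbf c .
\]

\subsection*{Orbit colorings and crystallographic colorings}

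A configuration is an \emph{orbit coloring} if its classes are the orbits of a group of maps $u\mapsto Au+t$ with $A\in GL_d(\Z)$, $AD=D$ and $t\in\Z^d$.
There are at most $n!$ such matrices $A$, and the group has finitely many orbits, so it is a crystallographic group.

A quotient of the grid may have more symmetries than the grid itself, and so we need a slightly wider notion.
Let $c$ be strongly periodic with period lattice $\Lambda$.
We call $c$ \emph{crystallographic} if its classes, viewed in $G=\Z^d/\Lambda$, are the orbits of a group of maps $u\mapsto\alpha(u)+t$, where $t\in G$ and $\alpha$ is an automorphism of $G$ that permutes the list $s_1+\Lambda,\ldots,s_n+\Lambda$.
Orbit colorings are crystallographic, and crystallographic colorings are $D$-perfect.

The following example of shifted diagonals is well known \cite{puz04}.

\begin{example}\label{diagonals}
Let $D=\{(0,0),(\pm1,0),(0,\pm1)\}$, let $m\geq1$, and let $w\colon\Z\to\{0,1\}$ be arbitrary.
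Put
\[
c(x,y)=\big((x+y)\bmod m,\ (x+w(x+y))\bmod 2\big).
\]
Two colors alternate on each diagonal $x+y=\text{const}$, and a cell sees both colors of each adjacent diagonal once.
Hence $c$ is $D$-perfect.
It is not strongly periodic if $w$ is not periodic.
Forgetting the second component merges the colors in pairs and leaves an orbit coloring.
\qed
\end{example}

\subsection*{The spectrum of a bounded function}

Write $\T^d=\R^d/\Z^d$ and $\ee(\tau)=\exp(2\pi i\tau)$.
For $\theta\in\T^d$ let $\chi_\theta(u)=\ee(\theta\cdot u)$ be the corresponding character of $\Z^d$.
The \emph{spectrum} $\spec(g)$ of a bounded function $g\colon\Z^d\to\C$ is the support of the distribution $\sum_ug(u)\ee(-\theta\cdot u)$ on $\T^d$.
For a summable $K\colon\Z^d\to\C$ put
\[
(K\star g)(u)=\sum_vK(v)g(u+v),\qquad \widehat K(\theta)=\sum_vK(v)\chi_\theta(v),
\]
so that $K\star\chi_\theta=\widehat K(\theta)\chi_\theta$.
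We use the following standard facts; see \cite[Chapter 7]{rudin}.
\begin{itemize}
\item[(S1)] $\spec(\chi_\eta g)=\eta+\spec(g)$. Also $\spec(g+h)\subseteq\spec(g)\cup\spec(h)$, with equality if the two spectra are disjoint.
\item[(S2)] If $\spec(g)$ is finite, then $g$ is a linear combination of the $\chi_\theta$ with $\theta\in\spec(g)$. In particular, only the zero function has empty spectrum.
\item[(S3)] If $K\star g=0$, then $\widehat K$ vanishes on $\spec(g)$. If $\widehat K$ vanishes on a neighborhood of $\spec(g)$, then $K\star g=0$.
\end{itemize}
For a lattice $\Lambda\subseteq\Z^d$ of finite index, the group $\Lambda^\perp=\{\theta\in\T^d\mid\chi_\theta=1\text{ on }\Lambda\}$ is the dual of $\Z^d/\Lambda$.
We also need the \emph{uncertainty principle} \cite[Chapter 14]{terras}: if a non-zero function on a finite abelian group $G$ is supported on at most $m$ points, then its Fourier transform is non-zero at $|G|/m$ or more points.

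\section{Algebraic concepts}\label{algebra}

Let $M$ be the product of all primes $p\leq n$.
A perfect coloring remains perfect when the neighborhood is dilated by a factor coprime to $M$:

\begin{lemma}\label{dilation}
For every positive integer $r$ coprime to $M$ there is a matrix $\B_r$, computable from $\B$ and $r$ alone, such that $f_D(X^r)\mathbf c=\B_r\mathbf c$ for every $(D,\B)$-coloring $c$.
\end{lemma}

\begin{proof}
Take $\B_1=\B$.
Suppose that the claim holds for $r$, and let $p>n$ be a prime.
Then
\[
f_D(X^{rp})\mathbf c\equiv f_D(X^r)^p\mathbf c=\B_r^p\mathbf c\pmod p .
\]
All entries on the left belong to $\{0,\ldots,n\}$, and every value of $\B_r^p\mathbf c$ is a column of $\B_r^p$.
So we obtain $\B_{rp}$ by reducing the entries of $\B_r^p$ modulo $p$ to the range $\{0,\ldots,p-1\}$.
\end{proof}

We only need the factors in the set $I=\{1+jM\mid 0\leq j<2n\}$.
Put
\[
F(\theta)=\sum_{i=1}^n\ee(\theta\cdot s_i),
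\]
so that $f_D(X^r)\chi_\theta=F(r\theta)\chi_\theta$.
For $\lambda=(\lambda_r)_{r\in I}\in\C^I$ define
\[
Z_\lambda=\{\theta\in\T^d\mid F(r\theta)=\lambda_r\text{ for all }r\in I\}.
\]
These sets are closed and pairwise disjoint.

We regard a row vector $a\in\C^k$ as a function on the colors, so that $a\circ c=a\mathbf c$.
By Lemma \ref{dilation},
\begin{equation}\label{action}
f_D(X^r)(a\circ c)=(a\B_r)\circ c .
\end{equation}
Assume that a $(D,\B)$-coloring exists.
Since polynomials commute and all colors occur, the matrices $\B_r$ commute.
Thus the space of row vectors splits as $\C^k=\bigoplus_\lambda V_\lambda$, where
\[
V_\lambda=\{a\mid a(\B_r-\lambda_r\mathbf I)^k=0\text{ for all }r\in I\}.
\]
This decomposition depends only on $\B$.
At most $k$ summands are non-zero, and for each of them $\lambda_1$ is an eigenvalue of $\B$.

\begin{lemma}\label{spectra}
Let $c$ be a $(D,\B)$-coloring and let $a=\sum a_\lambda$ with $a_\lambda\in V_\lambda$.
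Then $\spec(a\circ c)$ is contained in the union of the sets $Z_\lambda$ with $a_\lambda\neq0$, and it meets each of them.
\end{lemma}

\begin{proof}
By \eqref{action} the polynomials $(f_D(X^r)-\lambda_r)^k$ annihilate $a_\lambda\circ c$, so $\spec(a_\lambda\circ c)\subseteq Z_\lambda$ by (S3).
If $a_\lambda\neq0$, then $a_\lambda\circ c\neq0$ and its spectrum is non-empty.
The claim follows from (S1).
\end{proof}

To describe the sets $Z_\lambda$ we attach to each $\theta\in\T^d$ the finitely supported function $\mu_\theta\colon\C\to\C$ given by
\[
\mu_\theta(\zeta)=\sum_{i\,:\,z_i^M=\zeta}z_i,\qquad\text{where } z_i=\ee(\theta\cdot s_i).
\]

\begin{lemma}\label{moments}
If $\theta,\theta'\in Z_\lambda$, then $\mu_\theta=\mu_{\theta'}$.
\end{lemma}

\begin{proof}
We have $\sum_\zeta\mu_\theta(\zeta)\zeta^j=F((1+jM)\theta)$.
Hence the moments of $\mu_\theta-\mu_{\theta'}$ of orders $0,\ldots,2n-1$ vanish.
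This difference is supported on at most $2n$ points, so it is zero by the invertibility of Vandermonde matrices.
\end{proof}

\section{Perfect colorings with respect to the unit vectors}\label{universal}

In this section $d=n$, and the neighborhood is the set $E=\{\mathbf e_1,\ldots,\mathbf e_n\}$ of unit vectors.
The symmetric group $\Sym(n)$ acts on $\Z^n$ and on $\T^n$ by permuting the coordinates.
We fix a matrix $\B$ for which an $(E,\B)$-coloring exists, and set
\[
\varepsilon=\frac1{4nM},\qquad\delta=\frac{\varepsilon}{n!}.
\]
For $0<\eta\leq\varepsilon$ we regard the cube $U(\eta)=[-\eta,\eta]^n$ as a subset of $\T^n$.

\begin{lemma}\label{low}
If $\theta\in Z_\lambda\cap U(\varepsilon)$, then $Z_\lambda=\{\sigma\theta\mid\sigma\in\Sym(n)\}$.
\end{lemma}

\begin{proof}
The set $Z_\lambda$ is invariant under $\Sym(n)$.
Conversely, let $\theta'\in Z_\lambda$, with coordinates chosen in $[-\frac12,\frac12]$.
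On this interval $8\tau^2\leq1-\cos2\pi\tau\leq2\pi^2\tau^2$.
The real parts of $F(\theta')=F(\theta)$ therefore give, for each $i$,
\[
8\theta_i'^{\,2}\leq\sum_j(1-\cos2\pi\theta'_j)=\sum_j(1-\cos2\pi\theta_j)\leq2\pi^2n\varepsilon^2 .
\]
So $|\theta_i'|\leq\frac\pi2\sqrt n\,\varepsilon<\frac1{2M}$.
The map $\tau\mapsto\ee(M\tau)$ is injective for $|\tau|<\frac1{2M}$.
For such $\tau$ we thus have $\mu_\theta(\ee(M\tau))=\ee(\tau)\cdot|\{i\mid\theta_i=\tau\}|$, and likewise for $\theta'$.
By Lemma \ref{moments}, $\theta$ and $\theta'$ have the same coordinates with the same multiplicities.
\end{proof}

For $0<\eta\leq\varepsilon$ let $W(\eta)\subseteq\C^k$ be the sum of those $V_\lambda$ for which $Z_\lambda$ meets $U(\eta)$.
Let $c$ be any $(E,\B)$-coloring.
Lemmas \ref{spectra} and \ref{low} show that
\begin{equation}\label{band}
a\in W(\eta)\iff\spec(a\circ c)\subseteq U(\eta).
\end{equation}
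In this case the spectrum is finite, so $a\circ c$ is a linear combination of characters $\chi_\theta$ with $\theta\in U(\eta)$.

\begin{lemma}\label{symmetrize}
Let $c,c'$ be $(E,\B)$-colorings and suppose that $c(u)=c'(u')$.
Then for all $a\in W(\varepsilon)$ and $v\in\Z^n$,
\[
\sum_{\sigma\in\Sym(n)}a(c(u+\sigma v))=\sum_{\sigma\in\Sym(n)}a(c'(u'+\sigma v)).
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $a\in V_\lambda$, where $Z_\lambda$ is a single $\Sym(n)$-orbit.
The number $\omega=\sum_\sigma\chi_\theta(\sigma v)$ is the same for all $\theta\in Z_\lambda$.
Both $a\circ c$ and $a\circ c'$ are linear combinations of the $\chi_\theta$ with $\theta\in Z_\lambda$.
So the two sides equal $\omega\,a(c(u))$ and $\omega\,a(c'(u'))$.
\end{proof}

The next lemma is the central step.
It turns this equality of sums into a single symmetry.

\begin{lemma}\label{key}
Let $c,c'$ be $(E,\B)$-colorings and suppose that $c(u)=c'(u')$.
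Then there is $\sigma\in\Sym(n)$ such that
\begin{equation}\label{alike}
a(c(u+v))=a(c'(u'+\sigma v))\qquad\text{for all }a\in W(\delta)\text{ and }v\in\Z^n .
\end{equation}
\end{lemma}

\begin{proof}
Fix $a\in W(\delta)$, and let $a^j$ denote its componentwise $j$th power.
For $1\leq j\leq n!$ the function $a^j\circ c=(a\circ c)^j$ is a linear combination of characters $\chi_\theta$ with $\theta\in U(j\delta)\subseteq U(\varepsilon)$.
Hence $a^j\in W(\varepsilon)$ by \eqref{band}.
By Lemma \ref{symmetrize}, for each $v$ the two lists
\[
\big(a(c(u+\sigma v))\big)_{\sigma\in\Sym(n)}\qquad\text{and}\qquad\big(a(c'(u'+\sigma v))\big)_{\sigma\in\Sym(n)}
\]
have the same first $n!$ power sums.
By Newton's identities they are rearrangements of each other.
In particular, $a(c(u+v))$ occurs in the second list.
This means that the $n!$ functions
\[
\varphi_\sigma(v)=a(c(u+v))-a(c'(u'+\sigma v))
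\]
have pointwise product zero.

Each $\varphi_\sigma$ is a linear combination of characters $\chi_\theta$ with $\theta\in[-\delta,\delta]^n$.
Suppose that no $\varphi_\sigma$ is the zero function, and let $\theta_\sigma\in\R^n$ be the lexicographically largest $\theta$ with a non-zero coefficient in $\varphi_\sigma$.
When the product is expanded, the real vector $\sum_\sigma\theta_\sigma$ arises in exactly one way, so its coefficient is non-zero.
All vectors that arise lie in $[-\varepsilon,\varepsilon]^n$, where distinct vectors give distinct, and hence linearly independent, characters.
So the product is not zero, a contradiction.

Thus every $a\in W(\delta)$ satisfies the identity in \eqref{alike} for some $\sigma$ and all $v$.
For a fixed $\sigma$ the vectors $a$ that do so form a subspace.
A complex vector space is not a finite union of proper subspaces, so one $\sigma$ serves for all $a$.
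\end{proof}

It remains to see that $W(\delta)$ is large.
For this we use the Fej\'er kernel
\[
K(v)=\prod_{i=1}^n\delta\left(\frac{\sin\pi\delta v_i}{\pi\delta v_i}\right)^2,\qquad
\widehat K(\theta)=\prod_{i=1}^n\max\Big(0,1-\frac{|\theta_i|}\delta\Big)\quad\text{for }\theta\in[-\tfrac12,\tfrac12]^n .
\]
It is non-negative and invariant under $\Sym(n)$, it has sum $1$, and $K(0)=\delta^n$.

\begin{lemma}\label{fejer}
For every $a\in\C^k$ there is $\tilde a\in W(\delta)$ such that $K\star(a\circ c)=\tilde a\circ c$ for all $(E,\B)$-colorings $c$.
\end{lemma}

\begin{proof}
We may assume that $a\in V_\lambda$.
If $Z_\lambda$ misses the closed cube $U(\delta)$, then $\widehat K$ vanishes on a neighborhood of $\spec(a\circ c)$, and $\tilde a=0$ works by (S3).
Otherwise $a\in W(\delta)$, and $\widehat K$ is constant on $Z_\lambda$ by Lemma \ref{low}.
Then $\tilde a$ is this constant times $a$.
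\end{proof}

\section{Forced periodicity up to a bounded merging of colors}\label{structure}

We return to an arbitrary $D\subseteq\Z^d$.
Let $\pi\colon\Z^n\to\Z^d$ be the surjective homomorphism with $\pi(\mathbf e_i)=s_i$.
If $c$ is a $(D,\B)$-coloring, then $c\circ\pi$ is an $(E,\B)$-coloring.
Define $K_D(u)=\sum_{\pi(v)=u}K(v)$.
This kernel is non-negative, it has sum $1$, and $K_D(0)\geq\delta^n$.
Moreover, $(K_D\star g)\circ\pi=K\star(g\circ\pi)$ for all bounded $g$.

\begin{theorem}\label{main}
Let $n\geq1$, let $M$ be the product of the primes $p\leq n$, and let
\[
C=(4nM\cdot n!)^n .
\]
For every $k\times k$ matrix $\B$ there is an at most $C$-to-one map $\rho$ on the set of colors with the following property.
Let $D$ be a generating set of $\Z^d$ of size $n$, in any dimension $d$, let $c$ be a $(D,\B)$-coloring, and put $\bar c=\rho\circ c$.
Then:
\begin{itemize}
\item[\rm(a)] The coloring $\bar c$ is crystallographic. Its period lattice $\Lambda$ satisfies
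\[
k/C\leq[\Z^d:\Lambda]\leq n!\,k,
\]
and each class of $\bar c$ is a union of at most $n!$ cosets of $\Lambda$.
\item[\rm(b)] Let $S$ be a class of $c$ and let $O$ be the class of $\bar c$ containing it. The frequency of $S$ exists and is at least $1/C$ times that of $O$. Every cell of $O$ is within distance $R_0$ of $S$, where $R_0$ depends only on $D$.
\item[\rm(c)] As $c$ runs through all $(D,\B)$-colorings, at most $n!\,k$ configurations $\bar c$ arise.
\end{itemize}
\end{theorem}

\begin{proof}
If there is no $(E,\B)$-coloring, there is nothing to prove.
Otherwise, consider the pairs $(c,u)$ where $c$ is an $(E,\B)$-coloring and $u\in\Z^n$.
Call $(c,u)$ and $(c',u')$ \emph{alike} if \eqref{alike} holds for some $\sigma$.
This is an equivalence relation.
By Lemma \ref{key}, pairs with $c(u)=c'(u')$ are alike, so the relation comes from an equivalence relation on the colors.
Let $\rho$ be its quotient map.
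Taking $v=0$ in \eqref{alike}, we see that every $a\in W(\delta)$ is constant on the fibers of $\rho$.
If \eqref{alike} holds for $(c,u)$ and $(c',u')$, then it holds with the same $\sigma$ for $(c,u+v)$ and $(c',u'+\sigma v)$.
Therefore, for $(E,\B)$-colorings $c$ and $c'$,
\begin{equation}\label{transport}
\rho(c(u))=\rho(c'(u'))\ \Longrightarrow\ \exists\sigma\ \forall v\colon\ \rho(c(u+v))=\rho(c'(u'+\sigma v)).
\end{equation}

Now let $c$ be a $(D,\B)$-coloring.
Let $\Gamma$ be the group of all maps $v\mapsto\sigma v+t$ of $\Z^n$ that preserve $\bar c\circ\pi$.
By \eqref{transport}, the orbits of $\Gamma$ are exactly the classes of $\bar c\circ\pi$.
The translations in $\Gamma$ form the normal subgroup $\pi^{-1}(\Lambda)$, whose index in $\Gamma$ is at most $n!$.
So every class of $\bar c$ consists of at most $n!$ cosets of $\Lambda$, and $[\Z^d:\Lambda]\leq n!\,k$.
By normality, $\Gamma$ acts on $\Z^n/\pi^{-1}(\Lambda)\cong\Z^d/\Lambda$ by affine maps whose linear parts permute the list of the $s_i+\Lambda$.
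Hence $\bar c$ is crystallographic.
By \eqref{transport}, once $\bar c(0)$ is given there are at most $n!$ possibilities for $\bar c\circ\pi$.
This proves (c).

For a class $S$ of $c$ put $h_S=K_D\star1_S$.
By Lemma \ref{fejer} we have $h_S=\tilde a\circ c$ for some $\tilde a\in W(\delta)$, so $h_S$ is constant on the classes of $\bar c$.
On $S$ we have $h_S\geq K_D(0)\geq\delta^n=1/C$.
Consequently
\begin{equation}\label{lower}
h_S\geq1/C\quad\text{on the whole class $O$ of $\bar c$ that contains $S$.}
\end{equation}
The functions $h_S$ are non-negative, and their sum over all classes $S$ is $1$.
So $O$ contains at most $C$ classes of $c$.
Thus $\rho$ is at most $C$-to-one, and $\bar c$ has at least $k/C$ colors.
This completes the proof of (a).

Since $K_D$ is summable with sum $1$, the averages of $1_S$ and of $h_S$ over large cubes differ by a quantity tending to zero.
The function $h_S$ is strongly periodic, so $S$ has a frequency, and \eqref{lower} gives the bound on it.
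Finally, choose $R_0$ so that $\sum_{|v|>R_0}K_D(v)<1/C$.
A cell at distance more than $R_0$ from $S$ has $h_S<1/C$, and so it is not in $O$.
\end{proof}

For the usual grid, the symmetries can be taken in the grid itself:

\begin{corollary}\label{grid}
Let $D=\{0,\pm\mathbf e_1,\ldots,\pm\mathbf e_d\}$ be the $1$-neighborhood of the $d$-dimensional rectangular grid.
For every $D$-perfect coloring there is a crystallographic group of automorphisms of the grid each of whose orbits is a union of at most $C$ color classes, where $C$ depends only on $d$.
\end{corollary}

\begin{proof}
Let $\alpha$ be an automorphism of $G=\Z^d/\Lambda$ that permutes the list of the images of the elements of $D$.
For every $g\in G$, the sets $\{\pm g\}$ and $\{\pm\alpha(g)\}$ then contain $\mathbf e_i+\Lambda$ for equally many indices $i$.
So $\alpha$ is induced by a signed permutation of the coordinates.
Hence all maps in the group of Theorem \ref{main}(a) lift to automorphisms of the grid.
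The orbits of the group of all these lifts are the classes of $\bar c$.
\end{proof}

\noindent
\emph{Remark.}
The proofs of (a) and (c) use only the surjectivity of $\pi$.
They apply equally to the equitable partitions, with finitely many classes, of any Cayley digraph of an abelian group with $n$ generators, finite or infinite.

\medskip
\noindent
\emph{Remark.}
Our constant is $C=n^{O(n^2)}$, and any valid constant grows at least exponentially.
Indeed, take in Example \ref{diagonals} a sequence $w$ containing all finite binary words, and form the product of $j$ copies of that coloring.
This is a perfect coloring of the rectangular grid $\Z^{2j}$, for which $n=4j+1$.
Every coset of a lattice of finite index contains at least $2^j$ colors, and these must be merged to obtain a strongly periodic configuration.

\section{Forced periodicity of perfect colorings with an isolated cell}\label{sec-isolated}

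We now show that no colors are merged unless $\bar c$ has a short period.
From here on $\bar c$, $\Lambda$ and $\Gamma$ are as in Theorem \ref{main} and its proof, and all constants may depend on $D$ but not on $\B$ or $k$.

\begin{lemma}\label{sparse}
There is $r_0$ with the following property.
If $g\colon\Z^d\to\{-1,0,1\}$ satisfies $K_D\star g=0$ and $g(u)\neq0$, then $g$ is non-zero at more than $n!$ cells within distance $r_0$ of $u$.
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $u=0$ for radii tending to infinity, and let $g$ be a pointwise limit of a subsequence.
Then $g(0)\neq0$, the support of $g$ has at most $n!$ cells, and $K_D\star g=0$ by dominated convergence.
The Fourier transform of $g$ is a non-zero trigonometric polynomial, so $\spec(g)=\T^d$.
Since $\widehat{K_D}(0)=1$, this contradicts (S3).
\end{proof}

\begin{lemma}\label{short}
There is $R_1$ such that, for every $D$-perfect coloring $c$ that is not an orbit coloring, $\Lambda$ contains a vector $t$ with $0<|t|\leq R_1$.
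\end{lemma}

\begin{proof}
Fix a finite generating set of $L=\ker\pi$.
Choose $R_1\geq2r_0$ so that $|\pi(\sigma v)|\leq R_1$ for all these generators $v$ and all $\sigma\in\Sym(n)$.
Assume that $\Lambda$ has no non-zero vector of length at most $R_1$.
We show that $c$ is an orbit coloring.

Let $\gamma\in\Gamma$ have linear part $\sigma$.
The lattice $\pi^{-1}(\Lambda)$ contains $L$ and is invariant under $\sigma$.
So for each generator $v$ we have $\pi(\sigma v)\in\Lambda$, which forces $\pi(\sigma v)=0$.
Thus $\sigma L\subseteq L$, and $\gamma$ induces an affine map $\gamma'$ of $\Z^d$ whose linear part permutes $D$.
The maps $\gamma'$ form a group whose orbits are the classes of $\bar c$.

Let $S$ be a class of $c$, and put $g=1_S\circ\gamma'-1_S$.
Since $K$ is invariant under $\Sym(n)$ and $h_S$ is constant on the classes of $\bar c$,
\[
K_D\star g=h_S\circ\gamma'-h_S=0 .
\]
The support of $g$ lies in one class of $\bar c$, hence in at most $n!$ cosets of $\Lambda$.
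Each coset has at most one cell in any ball of radius $r_0$.
By Lemma \ref{sparse}, $g=0$.
So $S$ is invariant under all $\gamma'$, and it is a whole orbit.
\end{proof}

\begin{theorem}\label{isolated}
For every $D\subseteq\Z^d$ there is $R$ with the following property.
If a $D$-perfect coloring has a cell whose color occurs at no other cell within distance $R$, then it is an orbit coloring.
In particular, it is strongly periodic.
\end{theorem}

\begin{proof}
Let $R=2R_0+R_1$.
Suppose that $c$ is not an orbit coloring, and let $t$ be as in Lemma \ref{short}.
Choose an integer $j$ with $R_0<|jt|\leq R_0+R_1$.
For any cell $u$, the cells $u$ and $u+jt$ lie in the same class of $\bar c$.
By Theorem \ref{main}(b) there is a cell $u'$ within distance $R_0$ of $u+jt$ with $c(u')=c(u)$.
It satisfies $0<|u'-u|\leq R$.
\end{proof}

\section{Forced periodicity with a linear bound on the periods}\label{sec-linear}

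A \emph{circle} in $\T^d$ is a set $\{\theta+\tau w\mid\tau\in\R\}$, where $w\in\Z^d$ is primitive.
We call it \emph{flat} if $F$ is constant on it.
The values of $F$ on flat circles are the \emph{exceptional values} of $D$.
Along a circle we have
\begin{equation}\label{circle}
F(\theta+\tau w)=\sum_{j\in\Z}\ee(j\tau)\sum_{i\,:\,w\cdot s_i=j}\ee(\theta\cdot s_i),
\end{equation}
so the circle is flat exactly when the inner sum vanishes for all $j\neq0$.

If $d=2$, a circle is given by an equation $\ee(\theta\cdot v)=\text{const}$, where $v$ is a primitive vector orthogonal to $w$.
If $F$ takes the constant value $\beta$ on it, then $f_D-\beta$ has infinitely many zeros on an irreducible curve $X^v=\zeta$, and so it has the line polynomial factor $X^v-\zeta$.
Thus a matrix satisfying the condition of Herva and Kari has no exceptional eigenvalues.

We need three lemmas.
In the first one, a point counts as a coset of the trivial subtorus.

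\begin{lemma}\label{cover}
There is $N$ such that, for every $\lambda\in\C^I$, the set $Z_\lambda$ is covered by at most $N$ cosets of subtori of $\T^d$, on each of which $F=\lambda_1$.
In particular, $|Z_\lambda|\leq N$ if $\lambda_1$ is not exceptional.
\end{lemma}

\begin{proof}
For $\theta\in Z_\lambda$ put $z_i=\ee(\theta\cdot s_i)$, and partition the indices into blocks according to the value of $z_i^M$.
Record the partition, the ratios $z_i/z_j$ within each block, and the numbers $z_i$ themselves in those blocks whose sum $\sum z_i$ is non-zero.
The ratios are $M$th roots of unity.
Each recorded $z_i$ is an $M$th root of one of the at most $n$ points in the support of $\mu_\theta$, and by Lemma \ref{moments} this support depends only on $\lambda$.
So the number of different records is bounded in terms of $n$.

Fix a record, and let $Q$ be the set of all points of $\T^d$ that produce the recorded ratios and values.
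On $Q$ the blocks with sum zero still have sum zero, and the other blocks are unchanged.
Hence $F=\lambda_1$ on $Q$.
The set $Q$ is a coset of a closed subgroup defined by some of the equations $\ee(\theta\cdot(s_i-s_j))=1$ and $\ee(\theta\cdot s_i)=1$.
There are finitely many such subgroups.
So $Q$ has boundedly many components, and each is a coset of a subtorus.
A coset of positive dimension contains a circle, which gives the last claim.
\end{proof}

\begin{lemma}\label{spread}
Let $S$ be a class of a $D$-perfect coloring with $k$ colors, and let $\theta\in\spec(1_S)$.
Then $\theta+\Lambda^\perp$ contains at least $k/(C\,n!)$ points of $\spec(1_S)$.
\end{lemma}

\begin{proof}
By Theorem \ref{main} we can write $1_S=g_1+\cdots+g_m$ with $m\leq n!$, where the $g_j$ are supported on distinct cosets $u_j+\Lambda$.
The vectors $y\in\C^m$ with $\theta\notin\spec(\sum y_jg_j)$ form a subspace, which does not contain $(1,\ldots,1)$.
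So there is a non-zero $b\in\C^m$ such that $\sum b_jy_j=0$ for all such $y$.

Let $\eta\in\Lambda^\perp$ and suppose that $\theta+\eta\notin\spec(1_S)$.
Then $\theta$ is not in the spectrum of $\chi_{-\eta}1_S=\sum\ee(-\eta\cdot u_j)g_j$, and therefore $\sum b_j\ee(-\eta\cdot u_j)=0$.
By the uncertainty principle on $\Z^d/\Lambda$, this last sum is non-zero for at least $[\Z^d:\Lambda]/m\geq k/(C\,n!)$ elements $\eta\in\Lambda^\perp$.
\end{proof}

\begin{lemma}\label{period}
Let $S\subseteq\Z^d$ and $t\in\Z^d\setminus\{0\}$.
If $\theta\cdot t\in\T$ takes at most $\ell$ values on $\spec(1_S)$, then $(2^\ell)!\,t$ is a period of $1_S$.
\end{lemma}

\begin{proof}
Let $Y\subseteq\T$ be the set of these values, and let $\kappa\colon\Z\to\C$ be any summable function such that $\widehat\kappa$ vanishes near $Y$.
The kernel with value $\kappa(j)$ at $jt$, and zero elsewhere, has the transform $\widehat\kappa(\theta\cdot t)$.
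By (S3) it annihilates $1_S$.
In other words, $\kappa$ annihilates every sequence $j\mapsto1_S(u+jt)$.
We can make $\widehat\kappa$ non-zero at any given point outside $Y$, so by (S3) the spectrum of each such sequence lies in $Y$.
By (S2) the sequence is a combination of at most $\ell$ characters.
It then satisfies a linear recurrence of order at most $\ell$ that can be run in both directions.
Being binary, it has a period of at most $2^\ell$.
\end{proof}

\begin{theorem}\label{linear}
For every $D\subseteq\Z^d$ there is $C'$ with the following property.
If no eigenvalue of the $k\times k$ matrix $\B$ is exceptional, then every $(D,\B)$-coloring is strongly periodic, and the index of its period lattice is between $k$ and $C'k$.
\end{theorem}

\begin{proof}
Let $S$ be a class of a $(D,\B)$-coloring $c$.
By Lemmas \ref{spectra} and \ref{cover}, $|\spec(1_S)|\leq Nk$.
By Lemma \ref{spread}, this spectrum meets at most $\ell=NC\,n!$ cosets of $\Lambda^\perp$.
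For $t\in\Lambda$ the value $\theta\cdot t$ is constant on each such coset.
By Lemma \ref{period}, every vector of $m\Lambda$ is a period of $c$, where $m=(2^\ell)!$.
The index of $m\Lambda$ is at most $m^d\,n!\,k$.
The lower bound holds because all $k$ colors occur.
\end{proof}

The line polynomial factors of $f_D-\beta$ were studied in \cite{hk} for the balls $D$ of radius $r$ in the square, the triangular and the king grid.
The computations there are valid for all complex $\beta$.
They show that such factors can occur only for $\beta=1$ in the square grid with $r=1$, for $\beta=-1$ in the triangular grid with $r=1$, and for $\beta=0$ in the king grid.
So the periodicity results of \cite{puz09,hk} take the following quantitative form.

\begin{corollary}
Let $D$ be the ball of radius $r\geq1$ in one of these three grids.
The period lattice of a $(D,\B)$-coloring with $k$ colors has index $O(k)$ in each of the following cases:
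\begin{itemize}
\item in the square grid, if $r\geq2$ or $\det(\B-\mathbf I)\neq0$;
\item in the triangular grid, if $r\geq2$ or $\det(\B+\mathbf I)\neq0$;
\item in the king grid, if $\det\B\neq0$.
\end{itemize}
\end{corollary}

\section{Forced periodicity of planar perfect colorings with many colors}\label{sec-plane}

In the plane we can also handle the exceptional eigenvalues.

\begin{lemma}\label{flat}
If $d=2$, there are only finitely many flat circles.
\end{lemma}

\begin{proof}
Consider a flat circle with direction $w$.
As $D$ generates $\Z^2$, some inner sum in \eqref{circle} with $j\neq0$ is non-empty.
It vanishes, so it has at least two terms.
Hence $w$ is orthogonal to a difference of two distinct elements of $D$, which leaves finitely many directions.
Fix $w$, and let $v$ be a primitive vector orthogonal to it.
The inner sum is a character times a non-zero polynomial in $\ee(\theta\cdot v)$.
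So there are finitely many possible values of $\ee(\theta\cdot v)$, and this value determines the circle.
\end{proof}

\begin{theorem}\label{plane}
For every $D\subseteq\Z^2$ there are $k_0$ and $R_2$ such that every $D$-perfect coloring with at least $k_0$ colors is an orbit coloring or has a non-zero period of length at most $R_2$.
In particular, only finitely many matrices $\B$ admit a non-periodic $(D,\B)$-coloring.
\end{theorem}

\begin{proof}
Suppose that $c$ has $k$ colors and is not an orbit coloring.
Let $t\in\Lambda$ be given by Lemma \ref{short}, and put $\psi(\theta)=\theta\cdot t\in\T$.
Let $S$ be a class of $c$.
Since $F$ is not constant, the cosets in Lemma \ref{cover} are points and flat circles.
So by Lemma \ref{spectra} there is a set $P$ of at most $Nk$ points such that $\spec(1_S)$ is covered by $P$ and the flat circles.

On a circle with direction $w$, the map $\psi$ is either constant or takes every value exactly $|w\cdot t|$ times.
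Let $Y$ be the set of the values of $\psi$ on those flat circles where it is constant.
By Lemma \ref{flat} and the bound $|t|\leq R_1$, there is $N_1$, depending only on $D$, such that $|Y|\leq N_1$ and such that every fiber $\psi^{-1}(y)$ with $y\notin Y$ has at most $N_1$ points on flat circles.

Assume that $k\geq k_0=2CN_1\,n!$.
Let $\theta\in\spec(1_S)$ with $\psi(\theta)\notin Y$.
The fiber of $\psi$ through $\theta$ contains $\theta+\Lambda^\perp$.
By Lemma \ref{spread} it therefore contains at least
\[
\frac{k}{C\,n!}-N_1\geq\frac{k}{2C\,n!}
\]
points of $P$.
There can be at most $2NC\,n!$ such fibers.
So $\psi$ takes at most $\ell=N_1+2NC\,n!$ values on $\spec(1_S)$.
This holds for every class $S$.
By Lemma \ref{period}, $(2^\ell)!\,t$ is a period of $c$, and we may take $R_2=(2^\ell)!\,R_1$.

The last claim follows because the entries of $\B$ lie in $\{0,\ldots,n\}$, so that there are finitely many matrices with fewer than $k_0$ colors.
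\end{proof}

Example \ref{diagonals} shows that the second alternative is needed.
The next example shows that the theorem is specific to the plane.

\begin{example}
Let $D=\{-1,0,1\}^3$.
Let $w(0)=1$, and $w(j)=0$ for $j\neq0$.
Define colorings $c_z\colon\Z^2\to(\Z/3\Z)^2$ by
\[
c_0(x,y)=(x+w(y),y),\qquad c_1(x,y)=(x,y+w(x)),\qquad c_z(x,y)=(x,y)\ \text{ for }z\neq0,1 .
\]
In each of them every $3\times3$ square contains all nine colors.
So $c(x,y,z)=(c_z(x,y),\,z\bmod m)$ is a $D$-perfect coloring with $9m$ colors.
Exactly two layers are not strongly periodic, so any period of $c$ has third coordinate zero.
The layers $c_0$ and $c_1$ have no common non-zero period.
Thus $c$ is not periodic, however large $m$ is.
\qed
\end{example}

\section{Algorithmic aspects}\label{algorithms}

Under the condition of Herva and Kari, the $(D,\B)$-colorings can be constructed effectively \cite{hk}, by a search for which no bound on the running time is given.
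Our results give polynomial time algorithms.
Here $D$ is fixed, and the input is a non-negative integer matrix $\B$ with column sums $n$.

Let us first dispose of the requirement that all colors occur.
Call a set $J$ of colors \emph{closed} if $b_{ij}=0$ whenever $j\in J$ and $i\notin J$.
If a $(D,\B)$-coloring $c$ exists, then its vector $\nu$ of frequencies is positive by Theorem \ref{main}, and $\B\nu=n\nu$.
Summing the rows of this equation over a closed set $J$ shows that the complement of $J$ is closed too.
Then $c^{-1}(J)$ is invariant under translation by $\pm D$, so $J$ is empty or contains all colors.
We may therefore reject all matrices with a non-trivial closed set.
For the remaining ones, any coloring with $f_D\mathbf c=\B\mathbf c$ uses all colors.

\begin{theorem}\label{listing}
For every fixed $D\subseteq\Z^d$ there is a polynomial time algorithm that, given a matrix $\B$ without exceptional eigenvalues, lists all $(D,\B)$-colorings.
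\end{theorem}

\begin{proof}
Compute the matrices $\B_r$, $r\in I$, by the recursion of Lemma \ref{dilation}.
Go through all lattices $\Lambda_0\subseteq\Z^d$ of index at most $C'k$ and all colorings of the box $\{0,\ldots,N-1\}^d$.
There are polynomially many choices.
For each one, consider the linear system in an unknown $\Lambda_0$-periodic function $\mathbf g\colon\Z^d\to\Q^k$ which says that $f_D(X^r)\mathbf g=\B_r\mathbf g$ for all $r\in I$, and that on the box $\mathbf g$ equals the unit vectors of the chosen colors.

We claim that this system has at most one solution.
Write the difference of two solutions as $\sum_{\theta\in\Lambda_0^\perp}\chi_\theta\mathbf y_\theta$.
Then $\B_r\mathbf y_\theta=F(r\theta)\mathbf y_\theta$ for all $r\in I$.
Group the non-zero terms according to the set $Z_\lambda$ containing $\theta$.
Different groups take values in different joint eigenspaces of the $\B_r$, and these spaces are linearly independent.
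So every group vanishes on the box.
In each group $\lambda_1$ is an eigenvalue of $\B$, so by Lemma \ref{cover} the group has at most $N$ terms.
It thus satisfies a two-sided recurrence of order at most $N$ in each coordinate direction, and it vanishes everywhere.

Solve each system, and output the solution if all its values are unit vectors.
By Theorem \ref{linear}, every $(D,\B)$-coloring is found.
\end{proof}

In the plane, no condition on the matrix is needed to decide existence.

\begin{theorem}\label{polytime}
For every fixed $D\subseteq\Z^2$, the set of matrices $\B$ for which a $(D,\B)$-coloring exists is decidable in polynomial time.
\end{theorem}

\begin{proof}
The answers for the finitely many matrices with $k<k_0$ are stored in a table.
For $k\geq k_0$ it suffices, by Theorem \ref{plane}, to search for two kinds of colorings.

For each of the finitely many $t$ with $0<|t|\leq R_2$, the $t$-periodic colorings are colorings of the cylinder $\Z^2/\Z t$.
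They correspond to the bi-infinite paths in a graph whose vertices are the colorings of a piece of the cylinder of bounded size.
This graph has polynomially many vertices, and we test whether it has a cycle.

The group of an orbit coloring with $k$ colors is generated by a lattice of translations of index at most $n!\,k$ and at most $n!$ further maps.
Each of these maps is given by one of boundedly many linear parts and a translation modulo the lattice.
So we can list all orbit colorings with $k$ colors, together with their matrices, in polynomial time.
It remains to compare each such matrix with $\B$ up to a renaming of the colors.
The matrix of an orbit coloring has at most $n$ non-zero entries in each row and column, all of them at most $n$.
The comparison is therefore an isomorphism test for graphs of bounded degree, which takes polynomial time by a theorem of Luks \cite{luks}.
\end{proof}

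\noindent
\emph{Remark.}
The proof shows that the algorithm exists for each $D$.
It does not compute the finite table from $D$.

\section{Conclusions}

We have shown that in every dimension, and for every generating neighborhood and every matrix, a perfect coloring is a crystallographic coloring whose colors have been split into boundedly many parts (Theorem \ref{main}).
Any failure of periodicity is confined to this splitting.
This gave two sufficient conditions for strong periodicity in arbitrary dimension, one local and one spectral, and each of them answers the question raised in \cite{hk}.
It also gave period bounds of the optimal order, periodicity for all but finitely many matrices in the plane, and polynomial time algorithms.

Theorem \ref{main} does not say which splittings occur, and our constants are large.
The best possible $C$ lies between $2^{\Omega(n)}$ and $n^{O(n^2)}$, and we do not know its true growth.
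The dilation argument relies on commutativity.
It would be interesting to know whether a similar structure theorem holds for Cayley graphs of nilpotent groups.

\end{document}
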